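\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Algebraic integrability in curved spaces]{Algebraically integrable bodies in hyperbolic and spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A body is algebraically integrable if the volume cut from it by a hyperplane is an algebraic function of the hyperplane. Newton showed that no smooth plane oval has this property, and Arnold asked which smooth bodies in $\R^n$ have it. We answer the same question for the other spaces of constant curvature, in every dimension and with no assumption of smoothness or convexity. In hyperbolic space, no measurable set of finite positive volume is algebraically integrable. On the sphere, the only algebraically integrable sets are the centrally symmetric ones, which every great sphere bisects. The obstruction comes from the hyperplanes tangent to the absolute, and does not depend on the shape of the set.
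\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}

Let $n\geq 1$, $N=n+1$, and consider in $\R^N$ the quadratic form and the quadric
$$q(x)=x_0^2+\varepsilon_1x_1^2+\dots+\varepsilon_nx_n^2,\quad \varepsilon_j=\pm1,\qquad M=\{x:q(x)=1\}.$$
The invariant volume $\sigma$ on $M$ is defined by
\begin{equation}\label{E:polar}
\int_{\{q>0\}}\Phi(y)\,dy=\int_M\int_0^\infty\Phi(rx)\,r^n\,dr\,d\sigma(x).
\end{equation}
If all $\varepsilon_j=1$, then $M$ is the sphere $S^n$. If all $\varepsilon_j=-1$, then the sheet $x_0>0$ of $M$ is the hyperbolic space $H^n$. In both cases $\sigma$ is the Riemannian volume, and the totally geodesic hypersurfaces are cut out by the equations $x\cdot\xi=0$, where $x\cdot\xi=\sum_j x_j\xi_j$.

The {\it volume function} of a measurable set $K\subset M$ of finite volume is
$$V_K(\xi)=\sigma\{x\in K:\ x\cdot\xi>0\},\qquad \xi\in\R^N\setminus\{0\}.$$
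We call a function $u$ on $\R^N\setminus\{0\}$ {\it algebraic} if there is a nonzero polynomial $F(\xi,v)$ with
\begin{equation}\label{E:algebraic}
F(\xi,u(\xi))=0\quad\text{for all }\xi\neq0.
\end{equation}
The polynomial may be reducible, so $u$ may be given by different formulas in different regions. The set $K$ is {\it algebraically integrable} if $V_K$ is algebraic. It is enough to require the equation for the hyperplanes which actually divide $K$, since $F$ can be multiplied by $v(v-\sigma(K))$.

Euclidean space contains many algebraically integrable bodies: all polytopes and, in odd dimensions, all ellipsoids. Our problem is to find the algebraically integrable sets in $H^n$ and $S^n$.

\subsection{Main result}

\begin{theorem}\label{T:main}
Let $n\geq1$.
\begin{enumerate}
\item No measurable set $K\subset H^n$ of finite positive volume is algebraically integrable.
\item A measurable set $K\subset S^n$ is algebraically integrable if and only if $K=-K$ up to a null set. In particular, no subset of a hemisphere with positive volume is algebraically integrable.
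\end{enumerate}
\end{theorem}

We deduce this from a statement about mass distributions, which holds for every signature of $q$.

\begin{theorem}\label{T:density}
Let $\rho\in L^1(M,\sigma)$ be real valued, and suppose that the function
\begin{equation}\label{E:u}
u(\xi)=\int_M\rho(x)\,\sgn(x\cdot\xi)\,d\sigma(x)
\end{equation}
is algebraic. Then for every $c\neq0$ the set $\{x\in M:\rho(x)-\rho(-x)=c\}$ has measure zero.
\end{theorem}

\begin{remark}\label{R:ball}
A plane at signed distance $\delta$, $|\delta|<R$, from the center of a ball of radius $R$ in $H^3$ cuts off the volume
$$\pi\int_\delta^R\Big(\frac{\cosh^2R}{\cosh^2s}-1\Big)ds=\pi\cosh^2R\,(\tanh R-\tanh\delta)-\pi(R-\delta).$$
Here $\tanh\delta$ is an algebraic function of the plane, while $\delta$ is not. For the shell between two concentric spheres, the terms $\pi\delta$ cancel as long as the plane meets the inner sphere. Thus $V_K$ can be algebraic and nonconstant on an open set of planes. Theorem \ref{T:main} has no local version for arbitrary bodies.
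\end{remark}

\begin{remark}
In Theorem \ref{T:density} one cannot conclude that $\rho$ is even. If $\rho$ is a polynomial on $S^n$, then by the Funk--Hecke formula $u$ is a polynomial in $\xi/|\xi|$, and so it is algebraic.
\end{remark}

\subsection{Motivation and comments}

The subject starts with Archimedes' formula for the volume of a spherical segment and with Lemma XXVIII of the {\it Principia} \cite{Newton}, according to which the segments of a smooth plane oval have no algebraic area formula. Arnold (\cite{Arnold}, Problems 1987-14, 1988-13, 1990-27; see also \cite{AV}) asked what happens for smooth bodies in $\R^n$.

Vassiliev \cite{V1} proved that for even $n$ no bounded domain with $C^\infty$ boundary is algebraically integrable. This fails if only finite smoothness is assumed; see the survey \cite{ABKVY}. For odd $n$, Koldobsky, Merkurjev and Yaskin \cite{KMY} showed that ellipsoids are the only smooth convex bodies whose parallel sections have polynomial volume. Recently Shan \cite{Shan} proved that they are the only algebraically integrable convex bodies with $C^\infty$ boundary. On the other hand, Vassiliev \cite{V2} found nonconvex smooth bodies in odd dimensions whose volume functions have finitely valued analytic continuations. Algebraicity on open sets of hyperplanes is studied in \cite{V3}.

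Arnold stated his problem for Euclidean space, and all these works concern that case. We know of no earlier treatment of the curved spaces. There the answer turns out to be independent of the parity of the dimension and of the regularity of the body.

The idea of looking for an obstruction at complex positions of the cutting hyperplane comes from \cite{AV, V1}, where one follows cycles on the complexified boundary of the body. We use linear differential equations in place of cycles, and so we need no boundary. The connection between half-space integrals and Fourier transforms of homogeneous distributions is well known; see \cite{Koldobsky, Rubin}. Section \ref{S:analytic} is an adaptation of Bernstein's method of complex powers and dimension counting \cite{B1, B2}, with the elimination of variables used by Zeilberger \cite{Z}.

\section{The outline of the proof}

Suppose that $u$ is algebraic and that $\rho(x)-\rho(-x)=c\neq0$ on a set of positive measure. We examine the differential operators $P$ with polynomial coefficients such that $Pu=0$ in the sense of distributions on the whole of $\R^N$.

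Up to a constant factor, $u$ is the Fourier transform of the odd part of $\rho$, extended to $\R^N$ with degree of homogeneity $-N$. In Section \ref{S:analytic} we show that this extension is analytic off a hypersurface. It therefore equals $c\,q^{-N/2}$ on some open set. Differential operators are local, so the Fourier image of $P$ annihilates $q^{-N/2}$. At this point all information about the shape of the body has disappeared. Transforming back, we find in Section \ref{S:log} that $P\log q$ is a polynomial.

In Section \ref{S:pencil} we construct an operator which violates this conclusion. We restrict $u$ to pencils of hyperplanes with a parameter $t$, and take the minimal differential equation $L_0$ satisfied by the derivatives of all the branches of \eqref{E:algebraic}. The derivative of an algebraic function has no residues. Hence $-1$ is not an exponent of $L_0$ at any complex point $t=\tau$. We multiply $L_0$ by a factor which is just large enough to remove the delta functions at the points where $u$ passes from one branch to another. The resulting operator $L$ annihilates $\partial_tu$, but it does not remove simple poles. Since $\partial_t\log q$ has a simple pole where the pencil crosses the cone $q(\xi)=0$, the function $L\partial_t\log q$ is not a polynomial.

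The points of this cone are the hyperplanes tangent to the absolute. They are real for $H^n$ and imaginary for $S^n$.

\section{Preparations}

From now on $\rho\in L^1(M,\sigma)$ is real valued, and the function $u$ in \eqref{E:u} satisfies \eqref{E:algebraic}.

\subsection{The algebraic equation}

The function $u$ is bounded. By \eqref{E:polar}, hyperplanes through the origin meet $M$ in null sets. So $u$ is continuous on $\R^N\setminus\{0\}$ by dominated convergence.

Taking the real or the imaginary part, we may assume that $F$ is real. We also replace $F$ by the product of its distinct irreducible factors. Its degree $d$ in $v$ is positive, and its discriminant $D(\xi)$ with respect to $v$ is a nonzero polynomial (put $D=1$ if $d=1$). Let $a(\xi)$ be the coefficient of $v^d$, and set
\begin{equation}\label{E:h}
h=q\,a\,D.
\end{equation}
Note that $h(0)=0$.

On the set $\{h\neq0\}$ the function $u$ is a continuous simple root of $F$. Therefore it is real analytic there, and $\partial_ku=-F_{\xi_k}(\xi,u)/F_v(\xi,u)$. The ring $\R[\xi,1/h][v]/(F)$ is spanned over $\R[\xi,1/h]$ by $1,v,\dots,v^{d-1}$, and $F_v$ is invertible in it. Consequently there are an even power $H=h^{2\ell}$, $\ell\geq1$, and polynomials $B_{kij}$ such that
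\begin{equation}\label{E:system}
\partial_k(u^i)=H^{-1}\sum_{j=0}^{d}B_{kij}(\xi)\,u^j\quad\text{on }\{h\neq0\},\qquad 0\leq i\leq d,\ \ 0\leq k\leq n.
\end{equation}

\subsection{The Fourier transform}

We write $\mathcal F\psi(\xi)=\int\psi(y)e^{iy\cdot\xi}dy$, and extend $\mathcal F$ to tempered distributions by duality. By an {\it operator} we mean a linear differential operator with complex polynomial coefficients, unless other coefficients are specified. The substitution
\begin{equation}\label{E:hat}
\xi_k\mapsto i\partial_{y_k},\qquad \partial_{\xi_k}\mapsto iy_k
\end{equation}
defines an algebra isomorphism $P\mapsto\widehat P$ between operators in $\xi$ and operators in $y$, and $P\mathcal F=\mathcal F\widehat P$.

\begin{lemma}\label{L:fourier}
There is a tempered distribution $T$ with $\mathcal FT=\pi i\,u$. On the open set $\{q>0\}$ it coincides with the function $f\,q^{-N/2}$, where
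$$f(y)=\rho\big(y/\sqrt{q(y)}\big)-\rho\big(-y/\sqrt{q(y)}\big).$$
\end{lemma}

\begin{proof}
For a Schwartz function $\varphi$ put
$$\langle T,\varphi\rangle=\int_M\rho(x)\int_0^\infty\big(\varphi(rx)-\varphi(-rx)\big)\frac{dr}{r}\,d\sigma(x).$$
The inner integral does not change if $x$ is replaced by $x/|x|$, where $|x|$ is the Euclidean norm. Splitting it at $r=1$, we bound it by $2\sup|\nabla\varphi|+2\sup|y||\varphi(y)|$. Hence $T$ is tempered. Its restriction to $\{q>0\}$ is given by \eqref{E:polar}.

The integrals $\int_0^R\sin(rs)\,dr/r$ are uniformly bounded and tend to $\frac\pi2\sgn s$ as $R\to\infty$. So for $\varphi=\mathcal F\psi$ the inner integral equals
$$\lim_{R\to\infty}\int\psi(\xi)\int_0^R2i\sin(r\,x\cdot\xi)\frac{dr}{r}\,d\xi=\pi i\int\psi(\xi)\sgn(x\cdot\xi)\,d\xi.$$
Integration against $\rho\,d\sigma$ gives $\langle T,\mathcal F\psi\rangle=\pi i\int\psi u\,d\xi$.
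\end{proof}

\section{Analyticity of the density}\label{S:analytic}

\begin{lemma}\label{L:elimination}
For each $j=0,\dots,n$ there is a nonzero operator of the form
$$P_j=\sum_{\alpha,\beta}c_{\alpha\beta}\,\xi_j^{\alpha}\,\partial_\xi^{\beta},\qquad c_{\alpha\beta}\in\R,$$
such that $P_ju=0$ in the sense of distributions on $\R^N$. Here $\alpha\geq0$ is an integer and $\beta$ is a multi-index.
\end{lemma}

\begin{proof}
For $s>0$ let $u_s=H^su$, with $u_s=0$ on $\{h=0\}$. If $p$ is a polynomial, then \eqref{E:system} gives, on $\{h\neq0\}$,
$$\partial_k\big(H^{s-r}p\,u^i\big)=H^{s-r-1}\Big(\big((s-r)p\,\partial_kH+H\partial_kp\big)u^i+p\sum_{l}B_{kil}u^l\Big).$$
It follows by induction that, for $\alpha+|\beta|\leq m$,
\begin{equation}\label{E:count}
\xi_j^\alpha\partial^\beta u_s=H^{s-m}\sum_{i=0}^dp_{\alpha\beta i}(s,\xi)\,u^i\quad\text{on }\{h\neq0\}.
\end{equation}
The $p_{\alpha\beta i}$ are polynomials of degree at most $Cm$ in $\xi$, where the integer $C$ does not depend on $m$.

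There are $\binom{m+N+1}{N+1}$ pairs $(\alpha,\beta)$. The vectors $(p_{\alpha\beta i})_{i=0}^d$ lie in a space of dimension $(d+1)\binom{Cm+N}{N}$ over the field $\R(s)$. The first number grows like $m^{N+1}$ and the second like $m^N$. So for a large $m$, which we now fix, there are polynomials $c_{\alpha\beta}(s)$, not all zero, with
$$\sum_{\alpha,\beta}c_{\alpha\beta}(s)\,p_{\alpha\beta i}(s,\xi)=0,\qquad i=0,\dots,d.$$
After division by a power of $s$, they do not all vanish at $s=0$. The operator $P(s)=\sum c_{\alpha\beta}(s)\xi_j^\alpha\partial^\beta$ annihilates $u_s$ on $\{h\neq0\}$, and $P(0)\neq0$.

Let $s>m+1$. Since $u$ is bounded, \eqref{E:count} shows that the derivatives of $u_s$ of order at most $m$ are locally $O(H^{s-m})$. Thus they tend to zero faster than the distance to $\{h=0\}$. Hence $u_s\in C^m(\R^N)$, and $P(s)u_s=0$ everywhere. For a test function $\varphi$ this gives
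$$\int_{\{h\neq0\}}H^s\,u\;P(s)^{\top}\varphi\;d\xi=0,\qquad s>m+1,$$
where $P(s)^\top$ is the formal transpose. The integral is holomorphic in the half-plane $\operatorname{Re}s>0$, so it vanishes for all $s>0$. Letting $s\to0$ and using dominated convergence, we get $P(0)u=0$.
\end{proof}

\begin{lemma}\label{L:open}
Suppose that $\rho(x)-\rho(-x)=c$ on a set of positive $\sigma$-measure. Then $T=c\,q^{-N/2}$ on a nonempty open subset of $\{q>0\}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{L:fourier} and \ref{L:elimination}, $\widehat P_jT=0$. By \eqref{E:hat}, the nonzero operator $\widehat P_j$ differentiates in $y_j$ only. Let $m_j$ be its order and $b_j(y)$ its leading coefficient, and let $Z=\{b_0b_1\cdots b_n=0\}$. Choose an integer $\mu$ with $2\mu>\max_jm_j$. Outside $Z$, the distribution $T$ is annihilated by
$$\sum_{j=0}^n\partial_{y_j}^{\,2\mu-m_j}\circ b_j^{-1}\widehat P_j.$$
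This operator has analytic coefficients, and its principal part $\sum_j\partial_{y_j}^{2\mu}$ is elliptic. Distribution solutions of a homogeneous elliptic equation with analytic coefficients are real analytic (\cite{H}, Theorem 8.6.1).

Therefore $f$ agrees almost everywhere with an analytic function on $\{q>0\}\setminus Z$. By \eqref{E:polar}, the set $\{f=c\}$ has positive Lebesgue measure. It then has positive measure in some connected component of $\{q>0\}\setminus Z$, and the analytic function is identically $c$ on that component.
\end{proof}

\section{The logarithm of the quadratic form}\label{S:log}

Let $P=L\,\partial_{\xi_0}$, where $L$ is an operator. Then
$$P\log q=L(2\xi_0/q)$$
is a rational function of $\xi$, independent of the branch of the logarithm.

\begin{lemma}\label{L:log}
If $\widehat P\,q^{-N/2}=0$ on a nonempty open subset of $\{q>0\}$, then $P\log q$ is a polynomial.
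\end{lemma}

\begin{proof}
We have $\widehat P\,q^{-N/2}=R(y)\,q^{-N/2}$ with a rational function $R$. The assumption says that $R$ is identically zero.

Let first $q(y)=|y|^2$, and define a tempered distribution $\Lambda$ by $\mathcal F\Lambda=\log|\xi|^2$. It is invariant under rotations. By \eqref{E:hat}, the identity $\sum\xi_k\partial_{\xi_k}\log|\xi|^2=2$ becomes
$$\Big(\sum_ky_k\partial_{y_k}+N\Big)\Lambda=-2\delta_0.$$
So on the connected set $\R^N\setminus\{0\}$ the distribution $|y|^N\Lambda$ is annihilated by the rotation fields and by the radial field. These fields span the tangent space at each point. Hence $\Lambda$ is a constant multiple of $|y|^{-N}$ away from the origin. Since $R=0$, the distribution $\widehat P\Lambda$ is supported at the origin. Its Fourier transform $P\log|\xi|^2$ is therefore a polynomial.

In the general case put $\lambda_0=1$, and put $\lambda_j=1$ or $\lambda_j=i$ according as $\varepsilon_j=1$ or $\varepsilon_j=-1$. Write $\lambda\xi=(\lambda_0\xi_0,\dots,\lambda_n\xi_n)$, so that
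$$q(\lambda\xi)=|\xi|^2,\qquad q(\lambda^{-1}y)=|y|^2.$$
Let $P^\lambda$ be obtained from $P$ by the substitution $\xi_j\mapsto\lambda_j\xi_j$, $\partial_{\xi_j}\mapsto\lambda_j^{-1}\partial_{\xi_j}$. By \eqref{E:hat}, $\widehat{P^\lambda}$ is obtained from $\widehat P$ by $y_j\mapsto\lambda_j^{-1}y_j$, $\partial_{y_j}\mapsto\lambda_j\partial_{y_j}$. The chain rule gives
$$\widehat{P^\lambda}\,|y|^{-N}=R(\lambda^{-1}y)\,|y|^{-N}=0,\qquad P^\lambda\log|\xi|^2=(P\log q)(\lambda\xi).$$
By the first case $(P\log q)(\lambda\xi)$ is a polynomial, and hence so is $P\log q$.
\end{proof}

\section{A differential equation along pencils of hyperplanes}\label{S:pencil}

\subsection{Construction of the operator}

Write $\xi=(t,\eta)$, with $t=\xi_0$ and $\eta=(\xi_1,\dots,\xi_n)$. For fixed $\eta\neq0$, the hyperplanes $(t,\eta)$ form a pencil. In this section $\partial$ and the prime both denote differentiation in $t$.

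Let $k_0\subset\R$ be the countable field generated by the coefficients of $F$, and let $k=k_0(\eta)$ be the field of rational functions of $\eta$ over it. Call a point $\eta\in\R^n$ {\it generic} if its coordinates are algebraically independent over $k_0$. Almost every point is generic, and evaluation at a generic point embeds $k$ in $\R$.

The algebra $k(t)[v]/(F)$ has dimension $d$ over $k(t)$, and $\partial$ extends to it by $\partial v=-F_t/F_v$. Let $m\geq0$ be the least integer for which $\partial^{m+1}v$ is a $k(t)$-linear combination of $\partial v,\dots,\partial^mv$. The case $m=0$ means that $\partial v=0$. We obtain
$$L_0=\sum_{j=0}^mr_j\,\partial^j,\qquad r_j\in k(t),\quad r_m=1,\qquad L_0(\partial v)=0.$$
Let $G\in k[t]$ be the product of the distinct monic irreducible factors of $h$ and of the denominators of the $r_j$. Put
$$L=G^mL_0.$$

We keep the same letters for the evaluations of these objects at a generic $\eta$. Because evaluation is an embedding of fields, it has the following properties.
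\begin{itemize}
\item The polynomial $G$ has only simple roots in $\C$. They include the zeros of $h(\cdot,\eta)$ and the poles of the $r_j$.
\item The polynomial $F$ still has degree $d$ in $v$ and nonzero discriminant.
\item The elements $\partial v,\dots,\partial^mv$ of $\C(t)[v]/(F)$ are linearly independent over $\C(t)$, since a nonzero minor stays nonzero.
\end{itemize}

\subsection{Exponents at complex points}

\begin{lemma}\label{L:exponents}
Let $\eta$ be generic and $\tau\in\C$. Then the functions $(t-\tau)^{m-j}r_j$ are regular at $\tau$. If $\gamma_j$ are their values at $\tau$, then the indicial polynomial
$$I_\tau(z)=\sum_{j=0}^m\gamma_j\,z(z-1)\cdots(z-j+1)$$
satisfies $I_\tau(-1)\neq0$.
\end{lemma}

\begin{proof}
For $m=0$ we have $I_\tau=1$, so let $m\geq1$. Let $v_1,\dots,v_d$ be the holomorphic roots of $F(t,\eta,v)=0$ near a point where $G\neq0$. Let $S$ be the complex linear span of $v_1',\dots,v_d'$. Since $L_0$ annihilates $S$, we have $\dim S\leq m$.

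Consider the monic differential operator of order $\dim S$ whose solution space is $S$. Its coefficients are ratios of Wronskian minors, so they are algebraic functions. Analytic continuation permutes the $v_i$ and preserves $S$. Hence these coefficients are single valued, and therefore rational. This operator annihilates every $v_i'$. It then annihilates the element $\partial v$ of $\C(t)[v]/(F)$, because a polynomial in $v$ of degree less than $d$ with $d$ distinct roots is zero. By the linear independence noted above, $\dim S\geq m$. Thus $S$ is the whole solution space of $L_0$.

Continue the $v_i$ to a slit neighborhood of $\tau$, where they are convergent Puiseux series in $t-\tau$. Each element of $S$ is the derivative of such a series, so it contains no term $(t-\tau)^{-1}$. By Gaussian elimination, $S$ has a basis $w_1,\dots,w_m$ with distinct leading exponents $z_1,\dots,z_m$. None of them equals $-1$.

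The leading coefficient of the Wronskian $W$ of this basis is a nonzero multiple of the Vandermonde determinant of the $z_i$. So $W$ has order exactly $\sum z_i-m(m-1)/2$ at $\tau$. By Cramer's rule, $r_j=\pm W_j/W$, where $W_j$ is the determinant formed by the derivatives of orders $0,\dots,m$ with the order $j$ omitted. The order of $W_j$ is at least $\sum z_i-m(m+1)/2+j$. Thus $r_j$ has order at least $j-m$, which is the first assertion (the classical condition of Fuchs).

Finally, the coefficient of $(t-\tau)^{z_i-m}$ in the equation $L_0w_i=0$ gives $I_\tau(z_i)=0$. The polynomial $I_\tau$ is monic of degree $m$, so $z_1,\dots,z_m$ are all its roots.
\end{proof}

By Lemma \ref{L:exponents}, the functions $G^{m-j}r_j$ are polynomials in $t$. Hence
\begin{equation}\label{E:L}
L=\sum_{j=0}^m\big(G^{m-j}r_j\big)\,G^j\partial^j
\end{equation}
has coefficients in $k[t]$. Choose a nonzero $e\in k_0[\eta]$ such that $eL$ has coefficients in $k_0[t,\eta]$, and set
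\begin{equation}\label{E:P}
P=e\,L\,\partial.
\end{equation}

\begin{lemma}\label{L:pole}
The rational function $P\log q$ is not a polynomial.
\end{lemma}

\begin{proof}
Fix a generic $\eta$. Then $e(\eta)\neq0$ and $\sum\varepsilon_j\eta_j^2\neq0$. So the polynomial $q(t,\eta)=t^2+\sum\varepsilon_j\eta_j^2$ has a simple root $\tau\in\C$, and near this root
$$\partial\log q=\frac1{t-\tau}+(\text{holomorphic}).$$
By \eqref{E:h}, $\tau$ is a root of $G$. Write $G=(t-\tau)G_1$, where $G_1(\tau)\neq0$. Then
$$L=G_1^m\sum_{j=0}^m\big((t-\tau)^{m-j}r_j\big)\,(t-\tau)^j\partial^j,$$
and therefore
$$P\log q=\frac{e(\eta)\,G_1(\tau)^m\,I_\tau(-1)}{t-\tau}+(\text{holomorphic}).$$
The numerator is not zero, by Lemma \ref{L:exponents}.
\end{proof}

\subsection{Passing through the real singular points}

\begin{lemma}\label{L:annihilates}
The operator \eqref{E:P} satisfies $Pu=0$ in the sense of distributions on $\R^N$.
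\end{lemma}

\begin{proof}
The operator $P$ differentiates in $t$ only, and $u$ is bounded. By Fubini's theorem, it is enough to prove that $LU'=0$ in the sense of distributions on $\R$, where $U(t)=u(t,\eta)$ and $\eta$ is generic.

Let $\mathcal C$ be the space of functions on $\R$ with the following two properties. They are analytic away from the real zeros of $G$. On each side of such a zero $\tau$, they are given by convergent Puiseux series in $|t-\tau|$ with all exponents greater than $-1$. These functions are locally integrable, and $\mathcal C$ is closed under multiplication by polynomials.

We claim that the operator $\theta=G\partial$, acting on distributions, maps $\mathcal C$ into itself. Indeed, for $A\in\mathcal C$ we have $\theta A=(GA)'-G'A$. The function $GA$ has only positive exponents at the zeros of $G$. So it is locally absolutely continuous. Its distributional derivative is then its pointwise derivative, which belongs to $\mathcal C$.

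Since
$$G^{j+1}\partial^{j+1}=(\theta-jG')\,G^j\partial^j,$$
every operator $G^j\partial^j$ preserves $\mathcal C$. By \eqref{E:L}, so does $L$.

The function $U$ is bounded and continuous on $\R$, because $\eta\neq0$. On each interval free of zeros of $G$, it is an analytic root of $F$. On each side of a zero of $G$ it is therefore a convergent Puiseux series, and the exponents are nonnegative since $U$ is bounded. As $U$ has no jumps, it is locally absolutely continuous, and its distributional derivative $U'$ belongs to $\mathcal C$.

Thus the distribution $LU'$ is a locally integrable function. It vanishes away from the zeros of $G$, because $L_0(\partial v)=0$. Hence it is zero.
\end{proof}

\section{End of the proof of Theorems \ref{T:density} and \ref{T:main}}

\subsection{Mass distributions}

Suppose that $u$ is algebraic and that $\rho(x)-\rho(-x)=c\neq0$ on a set of positive measure. Let $P$ be the operator \eqref{E:P}. By Lemmas \ref{L:annihilates} and \ref{L:fourier}, $\widehat PT=0$. By Lemma \ref{L:open}, $T=c\,q^{-N/2}$ on a nonempty open subset of $\{q>0\}$, so $\widehat P\,q^{-N/2}=0$ there. Lemma \ref{L:log} now says that $P\log q$ is a polynomial. This contradicts Lemma \ref{L:pole} and proves Theorem \ref{T:density}.

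\subsection{Sets}

Let $K\subset M$ be an algebraically integrable set of finite volume, and take $\rho=\chi_K$. Then $u=2V_K-\sigma(K)$ is algebraic. Theorem \ref{T:density} with $c=1$ shows that $K\setminus(-K)$ is a null set.

If $K\subset H^n$, then $-K$ lies on the other sheet of $M$. So $K\setminus(-K)=K$, and $K$ has volume zero.

If $K\subset S^n$, then the reflected set $(-K)\setminus K$ is null as well, so $K=-K$ up to a null set. Conversely, such a set has the constant volume function $V_K=\sigma(K)/2$. This completes the proof of Theorem \ref{T:main}.

\section{Concluding remarks}

\begin{itemize}
\item No restriction was placed on the signs $\varepsilon_j$. So the conclusion of Theorem \ref{T:main}(2) also holds for sets of finite volume in de Sitter space, anti-de Sitter space and the other quadrics $\{q=1\}$.

\item Flat space corresponds to the degenerate form $q=x_0^2$. The proof of Lemma \ref{L:log} breaks down there, because no complex change of variables turns $q$ into $|x|^2$. This leaves room for polytopes and for Archimedes' ball.

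\item We have not determined the bodies whose volume function is algebraic on some open set of hyperplanes dividing them. By Remark \ref{R:ball}, such bodies exist in $H^3$. It would be interesting to know whether one of them can be convex.

\item The $(n-1)$-dimensional volume of the sections can be algebraic. In the notation of Remark \ref{R:ball}, a plane section of a ball in $H^3$ has area $2\pi(\cosh R/\cosh\delta-1)$. Are balls the only smooth convex bodies in $H^3$ whose section areas depend algebraically on the plane?
\end{itemize}

\end{document}
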